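\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\allowdisplaybreaks

\title{The optimal error term for graph distance and effective resistance of the four-dimensional random walk trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain two further terms in the asymptotics of the expected graph distance and effective resistance between the ends of an $n$-step random walk trace in $\mathbb Z^4$. For both metrics, the relative correction to the leading term is asymptotic to $\log\log n/(2\log n)$. The next coefficients differ by an explicit amount, and the two leading constants are distinct.
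\end{abstract}

\section{Introduction}

Run a simple random walk $S$ on $\mathbb Z^d$ from the origin, and let $\mathcal G_{s,t}$ be the graph formed by the vertices and edges that it uses between times $s$ and $t$. We write $D_n$ for the graph distance and $R_n$ for the effective resistance between $0$ and $S(n)$ in $\mathcal G_{0,n}$. We also write $\mathcal C_n$ for the number of cut times, that is, of $0\le k<n$ with $S[0,k]\cap S[k+1,n]=\emptyset$. Thus $\mathcal C_n\le R_n\le D_n$.

These quantities grow linearly when $d\ge5$. In the critical dimension $d=4$, Burdzy and Lawler \cite{BL} predicted logarithmic corrections. Lawler \cite{Law92} proved that $E(\mathcal C_n)\sim cn(\log n)^{-1/2}$, and Shiraishi \cite{Shi} proved that $E(R_n)=n(\log n)^{-1/2+o(1)}$. The most precise result so far is due to Shiraishi and Watanabe \cite{SW}. They showed that $E(R_n)$ and $E(D_n)$ have the form
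\begin{equation}\label{old}
c\,n(\log n)^{-\frac12}\big\{1+O\big((\log n)^{-\delta}\big)\big\}
\end{equation}
with constants $0<c_{\rm res}\le c_{\rm gra}$ and some $\delta>0$; their argument gives $\delta=1/100$.

We determine the true size of the error in \eqref{old}, together with the term that follows it.

\begin{theorem}\label{main}
Let $d=4$. There are constants $0<c_{\rm cut}<c_{\rm res}<c_{\rm gra}<\infty$, $b\in\mathbb R$ and $C<\infty$ such that, with $\epsilon_n=(\log\log n)^C/(\log n)^2$,
\begin{align*}
E(\mathcal C_n)&=c_{\rm cut}\,n(\log n)^{-\frac12}\Big\{1+\frac{\log\log n}{2\log n}+\frac{b}{\log n}+O(\epsilon_n)\Big\},\\
E(R_n)&=c_{\rm res}\,n(\log n)^{-\frac12}\Big\{1+\frac{\log\log n}{2\log n}+\frac{b-\frac18}{\log n}+O(\epsilon_n)\Big\},\\
E(D_n)&=c_{\rm gra}\,n(\log n)^{-\frac12}\Big\{1+\frac{\log\log n}{2\log n}+\frac{b-\frac34\log\frac43}{\log n}+O(\epsilon_n)\Big\}.
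\end{align*}
\end{theorem}

In particular, \eqref{old} holds for every $\delta<1$ and fails for $\delta=1$. We do not evaluate $b$ or the leading constants. We expect an expansion to all orders in $1/\log n$, with coefficients polynomial in $\log\log n$, but do not prove one.

Let us describe the proof. Let $X$ be one of $\mathcal C,R,D$, and put $\psi(n)=E(X_n)/n$. As in \cite{Shi,SW}, we compare $\psi(2n)$ with $\psi(n)$ by analysing long range intersections. We expand not in $1/\log n$, but in an exactly defined quantity $u(n)\sim1/(2\log n)$, which measures how likely two distant pieces of the path are to meet. Ignoring powers of $\log\log n$ in the errors, we show that
\begin{align}
\frac1{u(2n)}-\frac1{u(n)}&=\big(2-4u(n)\big)\log2+O\big(u(n)^2\big),\label{G1}\\
\log\frac{\psi(2n)}{\psi(n)}&=-u(n)\log2+(\gamma+I_X\log2)\,u(n)^2+O\big(u(n)^3\big).\label{G2}
\end{align}
Here $\gamma$ does not depend on $X$, while $I_{\mathcal C}=0$, $I_R=\frac12$ and $I_D=3\log\frac43$. The term $-4u(n)$ in \eqref{G1} produces the $\log\log n$ in the theorem. The constant $I_X$ comes from pairs of interlaced loops, which create three paths in parallel.

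The starting point for \eqref{G1} is a finite-time version of Lawler's identity \cite[Theorem 3.6.1]{Law91}, which is also used in \cite{SW}. Recursions of this type belong to the renormalisation group approach to intersections of Aizenman \cite{Aiz} and Felder and Fr\"ohlich \cite{FF}. Second-order coefficients were calculated in the physics literature by Duplantier \cite{Dup}. We use no results from these three papers.

Theorem \ref{main} has an application to fluctuations. For $X=R,D$, with leading constant $c_X$, Adhikari, Okada and Shiraishi \cite[Theorem 1.1]{AOS} showed that $X_n-E(X_n)-\frac12c_Xn(\log n)^{-3/2}\log\log n$, divided by $n(\log n)^{-3/2}$, converges in law to a stable variable of index one. The error in \eqref{old} is much larger than these fluctuations, whereas ours is smaller. Combining the two theorems, we find that
\[
\frac{(\log n)^{3/2}}{n}\Big[X_n-c_X\,n(\log n)^{-\frac12}\Big\{1+\frac{\log\log n}{\log n}\Big\}\Big]
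\]
converges in law to a translate of the same variable.

Section \ref{sec2} sets up notation, estimates the probability of up to three simultaneous intersections, and proves \eqref{G1}. Section \ref{sec3} proves \eqref{G2} and Theorem \ref{main}.

\section{Notation and estimates}\label{sec2}

\subsection{Notation}

From now on $d=4$ and $\kappa=4/\pi^2$. For $X=R,D$, let $X[s,t]$ be the corresponding distance between $S(s)$ and $S(t)$ in $\mathcal G_{s,t}$. It is at most $t-s$, and it is subadditive: $X[s,t]\le X[s,r]+X[r,t]$. Contracting one edge of a graph changes either metric by at most $1$. For the resistance, this holds because a unit current flow is at most $1$ on every edge.

We use the following known facts, in which $S^0,S^1,S^2$ are independent walks from the origin.
\begin{itemize}
\item[(A)] $P(S^0[0,n]\cap S^1[1,n]=\emptyset)\asymp(\log n)^{-1/2}$; see \cite{Law92}.
\item[(B)] $E(R_n)\asymp E(D_n)\asymp n(\log n)^{-1/2}$; see \cite[Theorem 1.1]{SW}.
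\item[(C)] For $\ba=(a_0,a_1,a_2)$, let
\[
F(\ba)=\big\{S^0(0,a_0]\cap(S^1[0,a_1]\cup S^2[0,a_2])=\emptyset,\ 0\notin S^1(0,a_1]\big\},
\]
and let $F_n=F(n,n,n)$. Then $P(F_n)\sim\pi^2/(8\log n)$; see \cite[Section 4.2]{Law91} or \cite[Corollary 2.2]{SW}.
\item[(D)] A given subinterval of $[0,n]$ of length $n(\log n)^{-6}$ contains a cut time of $S[0,n]$ with probability $1-o(1)$; see \cite[Lemma 7.7.4]{Law91}.
\end{itemize}

\paragraph{Scales.}
Unless stated otherwise, $n$ is a large power of $2$ and $L=\log n$. We write $O_*(x)$ for $O((\log L)^Cx)$. An error is \emph{negligible} if it is $O(L^{-10})$, and \emph{tiny} if it is $O(L^{-p})$ for every $p$.

Let $M$ be any power of $2$ in $[L,4L]$, and let $J$ be a large fixed integer. The \emph{scales} are the numbers $\ell_j=nM^{-J^j}$, $j\ge1$, of which only a bounded number are used. If $m=\ell_j$, we write $m^{(i)}=\ell_{j+i}$, and $m'\ll m$ means $m'=m^{(10)}$. Note that $\log(n/m)=O(\log L)$. We take $J$ so large that $(\ell_1/n)L^{C}$ and $(m^{(1)}/n)^{1/2}(Ln/m)^{C}$ are negligible for all the exponents $C$ that arise below. These exponents do not depend on $J$.

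\paragraph{Loops and cells.}
Let $\mathbb T$ be a star with root $o$ and at most four arms, each of length at most $2n$. We index $S$ by the integer points of $\mathbb T$, running independent walks along the arms from $S(o)=0$. A time interval with a distinguished time is a star with two arms.

We identify a pair $e=\{x,y\}\subset\mathbb T$ with the path from $x$ to $y$. Its length is $|e|$, and its \emph{depth} is the larger of the distances of $x$ and $y$ from $o$. It is a \emph{loop} if $S(x)=S(y)$. We have
\begin{equation}\label{one}
P(e\text{ is a loop})\le C|e|^{-2}.
\end{equation}
If $\Xi$ is the number of loops passing through a given point of a star of total length $r\ge2$, then
\begin{equation}\label{mom}
\|\Xi\|_p\le Cp^2\log r\qquad(p=1,2,\dots).
\end{equation}
This is classical. Indeed, $\Xi$ is bounded by a sum of boundedly many intersection counts of two independent walks. By ordering the times and applying the Cauchy--Schwarz inequality, the $p$-th moment of such a count is at most $(p!)^2(\sum_xG_r(x)^2)^p$, where $G_r(x)=\sum_{i\le r}P(S(i)=x)$. Finally, $\sum_xG_r(x)^2\le C\log r$.

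For a scale $m$, the \emph{grid points}, whose distance from $o$ is a multiple of $m$, cut $\mathbb T$ into \emph{$m$-blocks}. An \emph{$m$-cell} $c$ is a pair of $m$-blocks, regarded also as the set of pairs with one endpoint in each. It is \emph{long} if its blocks are at distance at least $m$. Let $H_c$ be the number of loops in $c$ and $\chi_c=\mathbf 1\{H_c>0\}$. The cell is \emph{hit} if $\chi_c=1$.

Two conventions are justified by \eqref{one}. First, it does not matter to which block a grid point is assigned, since the probability that a loop of length at least $m$ ends at a grid point is tiny. Second, when only loops through $o$ matter and the arms have length at least $\ell_1$, we round the arm lengths to multiples of a scale $m\le\ell_2$. This changes the expected number of such loops by $O(m/\ell_1)$.

A \emph{weight at scale $m$} is a $[0,1]$-valued function of the walk within distance $m$ of $o$. For pairs $e_1,\dots,e_k$, let $U=\det Q$, where $Q_{ab}$ is the signed length of the overlap of $e_a$ and $e_b$, for any choice of orientations. Thus $U(e)=|e|$ and $U(e,e')=|e||e'|-|e\cap e'|^2$. Integrals over pairs are with respect to Lebesgue measure in the two endpoints.

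\subsection{Long range intersection}

For independent walks $S$ and $S'$, define
\[
w(N)=E\,\sharp\{S(i)-S'(j):0\le i,j<N\},\qquad u(N)=\kappa w(N)/N^2,\qquad u=u(n).
\]
Order the pairs $(i,j)$ lexicographically. Viewed from the times $i$ and $j$, the two walks form a star with arms $0,1,2,3$, carrying respectively the past of $S$, the past of $S'$, the future of $S'$ and the future of $S$. The arm lengths are $\ba=(i,j,N-1-j,N-1-i)$. The value $S(i)-S'(j)$ is new exactly when $F(\ba)$ occurs. In that case it is taken by exactly $H$ pairs, where $H$ counts the coincidences $S(x)=S(y)$ with $x$ on arm $3$ and $y$ on arm $1$ or $2$. Therefore
\begin{equation}\label{id}
w(N)=\sum_{i,j}P(F(\ba)),\qquad N^2=\sum_{i,j}E(H;F(\ba)).
\end{equation}
By (C) and monotonicity, $u(N)\sim1/(2\log N)$. Call a lattice point \emph{even} if the sum of its coordinates is even. Since $P(F(\ba))$ is monotone in $i$, the even points contribute $w(N)/2+O(N)$ to $w(N)$.

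We say that $k$ cells are \emph{$h$-separated} if their $2k$ blocks are at distance at least $h$ from each other and from $o$.

\begin{lemma}\label{fact}
Let $k\le3$ and $h\ge L^3m$. Let $c_1,\dots,c_k$ be $h$-separated $m$-cells and $Y$ a weight at scale $m$. Up to a tiny error,
\[
E(Y\chi_{c_1}\cdots\chi_{c_k})=E(Y)\,u(m)^k\big\{1+O(L^2m/h)\big\}\int_{c_1\times\dots\times c_k}U^{-2}.
\]
The same holds with $H_{c_1}$ in place of $\chi_{c_1}$ if one factor $u(m)$ is replaced by $\kappa$.
\end{lemma}

\begin{proof}
Condition on the increments inside the $2k$ blocks and within distance $m$ of $o$. Outside an event of probability $O(e^{-cL^2})$, whose contribution is tiny, each of these portions of the walk has diameter at most $L\sqrt m$. The remaining edges between the root and the blocks form gaps $g$ of even length $|g|\ge h/2$, with independent increments $\xi_g$. Let $\varepsilon_{ag}\in\{0,\pm1\}$ record how the path of $c_a$ traverses $g$. Then $c_a$ is hit exactly when $V_a=\sum_g\varepsilon_{ag}\xi_g$ lies in a certain even translate of the difference set of its two blocks.

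Order the cells by depth, and let $g_a$ be the gap leading to the deeper block of $c_a$. No earlier cell uses $g_a$, so $(\varepsilon_{ag_b})_{a,b}$ is triangular with diagonal entries $\pm1$. Hence $V=(V_a)$ is not confined to a proper sublattice of the $k$-tuples of even points, and the matrix $Q'_{ab}=\sum_g|g|\varepsilon_{ag}\varepsilon_{bg}$ has all eigenvalues at least $ch$. Fourier inversion, as in the usual local central limit theorem, gives
\begin{equation}\label{lclt}
P(V=v)=(2\kappa)^k(\det Q')^{-2}\big\{1+O\big((1+|v|^2)/h\big)\big\}
\end{equation}
for every $k$-tuple $v$ of even points.

The numbers of even points in the $k$ difference sets are independent of each other and of $Y$, and each has mean $w(m)/2+O(m)$. For $H_{c_1}$ the points are counted with multiplicity, which gives $m^2/2$ instead. Finally, $Q=Q'+O(m)$ on $c_1\times\dots\times c_k$, a set of volume $m^{2k}$.
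\end{proof}

We next sum over cells that need not be separated. Put $\rho=m(\log L)^2$. The \emph{span} of an $m$-cell is the shortest path containing both of its blocks. A long $m$-cell \emph{covers} $x$ if $x$ is within distance $\rho$ of its span. A sequence of long $m$-cells is \emph{linked} if each of them covers $o$ or a point in a block of an earlier one. For $m'\le m$, a tuple of \emph{distinct} $m'$-cells is \emph{$m$-linked} if the $m$-cells containing them are long and form a linked sequence.

\begin{proposition}\label{link}
Let $\cF$ be a set of $m$-linked $k$-tuples of $m'$-cells, and let $\Sigma=\sum_{\cF}\chi_{c_1}\cdots\chi_{c_k}$. The following hold up to negligible errors.
\begin{itemize}
\item[(i)] If $k\le3$ and $Y$ is a weight at scale $m'^{(3)}$, then $E(Y\Sigma)=O_*(L^{-k})E(Y)$.
\item[(ii)] If $k\le2$, $m'=m$ and $Y$ is a weight at scale $m^{(6)}$, then $\int_{\cF}U^{-2}=O_*(1)$ and
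\[
E(Y\Sigma)=E(Y)\Big\{u^k\int_{\cF}U^{-2}+O_*(L^{-k-1})\Big\}.
\]
\end{itemize}
If $\chi_{c_1}$ is replaced by $H_{c_1}$, the same is true with $\kappa u^{k-1}$ in place of $u^k$ and with the powers of $L$ raised by one. Moreover, for each scale $m$,
\begin{equation}\label{slow}
u(N)=u+O_*(L^{-2})\qquad(m\le N\le2n).
\end{equation}
\end{proposition}

\begin{proof}
Put $h'=m'^{(1)}$, $h=m'^{(2)}$ and $m''=m'^{(3)}$. Let $T$ be the sum analogous to $\Sigma$ over the $h$-separated tuples of $m''$-cells that lie inside members of $\cF$.

\emph{Step 1: separation.} By \eqref{one}, the probability that a loop in a long $m'$-cell ends within $h'$ of an $m'$-grid point is $O(h'n^2/m'^3)$. Suppose that this does not happen, and that two loops $\{x,y\}$ and $\{x',y'\}$ in distinct long cells have $x'$ within $2h$ of $x$. Then $x$ and $x'$ lie in the same block, so $x,y,y'$ are at mutual distance at least $h'$. Two of the three legs of the tripod spanned by $x,y,y'$ have length at least $h'/2$. Choose a stretch of length $h'/4$ on each of these legs, at distance more than $2h$ from $x$. Given all other increments, the two loop equations determine the increments over both stretches, so they hold with probability $O(h'^{-4})$. There are $O(hn^3)$ choices of $x,x',y,y'$.

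Thus, outside an event of probability $O(h'n^2/m'^3+hn^3/h'^4)$, loops in distinct long $m'$-cells lie in $h$-separated $m''$-cells, and so $\Sigma\le T$. The exceptional event contributes negligibly to $E(Y\Sigma)$, since $\sharp\cF\le(Cn/m')^6$. In the version with $H_{c_1}$ we also use \eqref{mom} and the Cauchy--Schwarz inequality.

\emph{Step 2: proof of (i).} By Lemma \ref{fact}, it suffices to show that the integral of $U^{-2}$ over the tuples occurring in $T$ is $O_*(1)$. Let $\tilde S$ be an auxiliary walk on the star that takes two steps for each $m''$-block. By \eqref{lclt} applied to $\tilde S$, the integral over one such tuple is comparable to the probability that $\tilde S$ has a loop between the starting points of the blocks of each of its cells.

Let $\Xi^*$ be the largest number of loops of $\tilde S$ through any one point. The star of $\tilde S$ has $L^{O(1)}$ points, so \eqref{mom} with $p=\lceil\log L\rceil$ gives $\|\Xi^*\|_3=O_*(1)$. Every pair in a long $m$-cell covering $x$ passes through one of the $O_*(1)$ $m$-grid points within distance $\rho+2m$ of $x$. Choosing the loops one at a time, we see that $\tilde S$ has at most $O_*(1)(\Xi^*)^k$ tuples of loops whose $m$-cells are linked. This proves (i).

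\emph{Step 3: proof of \eqref{slow}.} Let $r=m^{(1)}$. By \eqref{id}, $w(N)/N^2$ lies between $P(F_{2n})$ and $P(F_r)+O(r/N)$. On $F_r\setminus F_{2n}$, some long $r$-cell through $o$ is hit. Applying (i) with $k=1$ and $Y=\mathbf 1_{F_{r'}}$, $r'\ll r$, gives $P(F_r)-P(F_{2n})=O_*(L^{-2})$.

\emph{Step 4: proof of (ii).} We treat $k=2$; the case $k=1$ is the same with one factor omitted. Let $\nu_a$ be the number of hit $m''$-cells in $c_a$. Then
\[
T-\Sigma\le\sum_{\cF}(\nu_1\nu_2-\chi_{c_1}\chi_{c_2})\le\sum_{\cF}\big\{\nu_1(\nu_1-1)\nu_2+\nu_1\nu_2(\nu_2-1)\big\}.
\]
The right side counts $m$-linked triples of hit $m''$-cells, so (i) applies to it. In the version with $H_{c_1}$, the bound is $\sum_{\cF}H_{c_1}\nu_2(\nu_2-1)$. Together with Step 1, this allows us to replace $\Sigma$ by $T$. We evaluate $E(YT)$ by Lemma \ref{fact} and \eqref{slow}.

It remains to check that the non-separated part of $\int_{\cF}U^{-2}$ is negligible. For $e,e'$ in long cells we have $U\ge m|e\triangle e'|/2$. The set of $(e,e')$ in distinct cells with $|e\triangle e'|\le\delta\le h'$ has volume $O(\delta^3n^2/m)$. Summing over dyadic $\delta$, the part where $|e\triangle e'|\le h'$ contributes $O(h'n^2/m^3)$. The rest of the non-separated set has volume $O(hn^3)$, and $U\ge mh'/2$ there.
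\end{proof}

A \emph{region at scale $m$} is a union $\cA$ of long $m$-cells whose two blocks lie on different arms. Let $H_{\cA}$ be the number of loops in $\cA$, let $\chi_{\cA}=\mathbf 1\{H_{\cA}>0\}$, and let $\Lambda(\cA)=\int_{\cA}|e|^{-2}=O_*(1)$.

\begin{corollary}\label{reg}
Let $\cA,\cB,\cD$ be disjoint regions at scale $m$, and let $Y$ be a weight at scale $m^{(10)}$. Up to negligible errors,
\begin{align}
E(Y\chi_{\cA})&=E(Y)\big\{u(m^{(2)})\Lambda(\cA)-u^2\Gamma_0(\cA)+O_*(L^{-3})\big\},\label{r1}\\
E(Y\chi_{\cA}\chi_{\cB})&=E(Y)\Big\{u^2\int_{\cA\times\cB}U^{-2}+O_*(L^{-3})\Big\},\label{r2}\\
E(Y\chi_{\cA}\chi_{\cB}\chi_{\cD})&=O_*(L^{-3})E(Y).\label{r3}
\end{align}
Here $\Gamma_0(\cA)=O_*(1)$ is the integral of $U^{-2}$ over unordered pairs of distinct $m^{(2)}$-cells in $\cA$. Also $E(YH_{\cA})=\kappa\Lambda(\cA)E(Y)$, and \eqref{r2} and \eqref{r3} hold for $H_{\cA}$ in place of $\chi_{\cA}$, with $\kappa u$ in place of $u^2$ and errors $O_*(L^{-2})$.
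\end{corollary}

\begin{proof}
Let $\nu$ be the number of hit $m^{(2)}$-cells in $\cA$. By \eqref{one}, the cells with a block within $m^{(1)}$ of $o$ contribute negligibly to $E(\nu)$ and $E(H_{\cA})$. Lemma \ref{fact} applies to the others. It gives $E(Y\nu)=u(m^{(2)})\Lambda(\cA)E(Y)$ and the formula for $E(YH_{\cA})$.

All cells under consideration cover $o$, so Proposition \ref{link} applies to them. Now \eqref{r1} follows from $\chi_{\cA}=\nu-\binom\nu2+O(\binom\nu3)$. For the other claims, replace each indicator by the number of hit $m$-cells in its region. This gives an upper bound, and in \eqref{r2} the excess is bounded by a number of triples, as in Step 4 above.
\end{proof}

\subsection{Non-intersection probabilities}

Declare some pairs of arms to be \emph{forbidden}, and call $e$ forbidden if its endpoints lie on such a pair of arms. Fix scales $\ell_2\ge m_1\gg m_2\gg m_3\gg m_4$ and a weight $Y$ at scale $m_4$. For arm lengths $\ba$ in $[\ell_1,2n]$, let $G(\ba)$ be the event that there is no forbidden loop of depth at least $m_4$, and put
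\[
Z_Y(\ba)=E(Y;G(\ba)),\qquad K(e,e')=U(e,e')^{-2}-|e|^{-2}|e'|^{-2}\ge0.
\]
The next proposition says that, to second order, the dependence of $Z_Y(\ba)$ on $\ba$ is the same for every $Y$.

\begin{proposition}\label{ratio}
There is $z_Y\in[0,E(Y)]$, not depending on $\ba$, such that up to a negligible error
\begin{equation}\label{Z}
Z_Y(\ba)=z_Y\big\{1-u(m_1^{(2)})\Lambda(\ba)+u^2\Gamma(\ba)\big\}+O_*(L^{-3})E(Y).
\end{equation}
Here
\[
\Lambda(\ba)=\sum_{\{p,q\}\text{ forbidden}}\log\frac{2a_pa_q}{m_1(a_p+a_q)},
\]
and $\Gamma(\ba)=O_*(1)$ does not depend on $Y$. It depends on $n$ and $\ba$ only through $M$ and the rounded value of $\ba/n$.

Let $\cH$ be a region at scale $m_1$ containing no forbidden pairs, and let $\cA$ be the set of forbidden pairs of depth at least $m_2$. Then, up to a negligible error,
\begin{equation}\label{ZH}
E(YH_{\cH};G(\ba))=\kappa Z_Y(\ba)\Big\{\Lambda(\cH)-u\int_{\cH\times\cA}K\Big\}+O_*(L^{-2})E(Y).
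\end{equation}
\end{proposition}

\begin{proof}
We suppress negligible errors. For $i=2,3$, let $Y_i$ be $Y$ times the indicator that there is no forbidden loop with depth in $[m_4,m_i)$. Let $\cB'$, $\cB$ and $\cD$ consist of the forbidden pairs with depth in $[m_3,m_2)$, $[m_2,m_1)$ and $[m_1,\infty)$, respectively. Direct integration gives $\Lambda(\cD)=\Lambda(\ba)$. With $z_Y=E(Y_2(1-\chi_{\cB}))$,
\[
Z_Y(\ba)=z_Y-E(Y_2\chi_{\cD})+E(Y_2\chi_{\cB}\chi_{\cD}).
\]
Since $0\le Y_3-Y_2\le Y\chi_{\cB'}$, Corollary \ref{reg} gives
\begin{align*}
E(Y_3)&=z_Y+O_*(L^{-1})E(Y),\\
E(Y_2)=z_Y+E(Y_2\chi_{\cB})&=z_Y\{1+u\Lambda(\cB)\}+O_*(L^{-2})E(Y),\\
E(Y_2\chi_{\cB}\chi_{\cD})&=z_Yu^2\int_{\cB\times\cD}U^{-2}+O_*(L^{-3})E(Y).
\end{align*}
Applying \eqref{r1} to $E(Y_2\chi_{\cD})$, we obtain \eqref{Z} with $\Gamma(\ba)=\Gamma_0(\cD)+\int_{\cB\times\cD}K$. These integrals are invariant under dilation, which gives the stated dependence.

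The left side of \eqref{ZH} is $E(Y_2H_{\cH})-E(Y_2H_{\cH}\chi_{\cA})$. In the same way, it equals
\[
\kappa\Lambda(\cH)E(Y_2)-\kappa uZ_Y(\ba)\int_{\cH\times\cA}U^{-2}+O_*(L^{-2})E(Y).
\]
Now substitute $E(Y_2)=Z_Y(\ba)\{1+u\Lambda(\cA)\}+O_*(L^{-2})E(Y)$.
\end{proof}

We can now prove \eqref{G1}.

\begin{proposition}\label{flow}
We have $1/u(2n)-1/u(n)=(2-4u)\log2+O_*(L^{-2})$. Consequently, there is $\beta\in\mathbb R$ such that
\begin{equation}\label{usol}
1/u(n)=2L-2\log L+\beta+O_*(L^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
Consider the star in \eqref{id} with $N\in\{n,2n\}$, and forbid $\{0,1\}$ and $\{0,2\}$. Up to an event of tiny probability, $F(\ba)=F_{m_4}\cap G(\ba)$. Write $\langle\Phi\rangle_N=w(N)^{-1}\sum_{i,j}E(\Phi;F(\ba))$, so that
\[
\kappa/u(N)=\langle H\rangle_N.
\]
By \eqref{mom}, we may omit the terms in which some arm is shorter than $N\ell_1/n$. Choose scales $\ell_2=m_1\gg m_2\gg m_3\gg m_4=h$. For an interval $I$, let $H_I$ be the part of $H$ coming from pairs with depth in $I$.

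\emph{Small depths.} By \eqref{mom} with $p=\lceil(\log L)^2\rceil$, we have $H=O_*(L)$ outside an event of tiny probability. Apply \eqref{Z} to the weights $Y=\mathbf 1_{F_h}$ and $Y'=YL^{-2}\min\{H_{[0,h)},L^2\}$. Here $E(Y)\asymp z_Y\asymp L^{-1}$ and $E(Y')=O_*(L^{-2})$. The factor in braces is the same for both weights, so $\langle H_{[0,h)}\rangle_N=L^2z_{Y'}/z_Y+O_*(L^{-2})$. Hence
\begin{equation}\label{f1}
\langle H_{[0,h)}\rangle_{2n}=\langle H_{[0,h)}\rangle_n+O_*(L^{-2}).
\end{equation}

\emph{Large depths.} Let $\cH$ consist of the pairs between arm $3$ and arms $1,2$ with depth in $I$, where $I$ is $[h,\infty)$, $[2h,\infty)$ or $[h,2h)$. Apply \eqref{ZH} with a new chain of scales starting at $m_1=h$. Observe that
\begin{equation}\label{Kb}
K(e,e')\le C|e|^{-3}|e'|^{-1}\qquad\text{if }|e'|\le|e|/2.
\end{equation}
We may therefore replace $\int_{\cH\times\cA}K$ by the integral $\Psi$ in which the second pair ranges over all forbidden pairs. By \eqref{Z}, $P(F(\ba))$ is proportional to $1-u\Lambda(\ba)+O_*(L^{-2})$. Thus
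\begin{equation}\label{f2}
\kappa^{-1}\langle H_I\rangle_N=\overline{\Lambda(\cH)}-u\,\overline{\Psi}-u\,\mathrm{Cov}\big(\Lambda(\ba),\Lambda(\cH)\big)+O_*(L^{-2}),
\end{equation}
where the bars and the covariance refer to a uniform choice of $(i,j)$. Doubling $\ba$ and $I$ leaves $\Lambda(\cH)$ and $\Psi$ unchanged, and adds a constant to $\Lambda(\ba)$. It follows that
\begin{equation}\label{f3}
\langle H_{[2h,\infty)}\rangle_{2n}=\langle H_{[h,\infty)}\rangle_n+O_*(L^{-2}).
\end{equation}

\emph{The remaining shell.} For $I=[h,2h)$ we have $\Lambda(\cH)=2\log2$, so the covariance in \eqref{f2} vanishes. By \eqref{Kb} with the two pairs exchanged, we may compute $\Psi$ with infinite arms. The kernel $K$ vanishes unless both pairs use arm $1$ or both use arm $2$. Let $t,t'$ be the positions of their endpoints on the common arm, and $s,s'$ the positions on arms $3$ and $0$. For $t<t'$ we have $U=(s+t)(s'+t')-t^2$, and
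\[
\int_0^\infty\!\!\int_0^\infty K\,ds\,ds'=\frac1{t^2}\Big\{-\log\Big(1-\frac t{t'}\Big)-\frac t{t'}\Big\}.
\]
The integral of this over $t\in(0,t')$ is $\frac1{t'}\sum_{k\ge2}\frac1{k(k-1)}=\frac1{t'}$. Since $K$ is non-negative and homogeneous of degree $-4$ in four variables, its integral over $\{h\le\max(s,t)<2h\}$ equals its integral over $\{h\le\max(t,t')<2h\}$. The latter is $2\log2$ for each of the two arms. Therefore
\[
\kappa^{-1}\langle H_{[h,2h)}\rangle_{2n}=2\log2-4u\log2+O_*(L^{-2}).
\]
Adding \eqref{f1} and \eqref{f3} gives the recursion.

Summing the recursion over powers of $2$ first gives $1/u=2L+O(\log L)$. Hence $4u=2/L+O_*(L^{-2})$, and summing once more gives \eqref{usol}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

In Section \ref{s31} we reduce the expansions to two conditions on $\psi$, and in Section \ref{s32} we verify them. Section \ref{s33} shows that the leading constants are distinct.

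\subsection{Preliminary lemma}\label{s31}

\begin{lemma}\label{solve}
Let $\psi:\mathbb N\to(0,\infty)$ and $\gamma'\in\mathbb R$. Suppose that, for all large powers of two $n$,
\begin{itemize}
\item[(I)] $\log\{\psi(N)/\psi(n)\}=-u\log(N/n)+O_*(L^{-2})$ uniformly in $N\in[n,2n]$;
\item[(II)] $\log\{\psi(2n)/\psi(n)\}=-u\log2+\gamma'u^2+O_*(L^{-3})$.
\end{itemize}
Then there is $c>0$ such that, as $N\to\infty$ through all integers,
\[
\psi(N)=c(\log N)^{-\frac12}\Big\{1+\frac{\log\log N}{2\log N}+\frac{b'}{\log N}+O(\epsilon_N)\Big\},\qquad b'=\frac{2+\log2-\beta}4-\frac{\gamma'}{4\log2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi(x)=-\frac12\log x+\frac{\log x}{2x}+\frac{b'}x$. By \eqref{usol},
\[
u=\frac1{2L}+\frac{2\log L-\beta}{4L^2}+O_*(L^{-3}).
\]
Taylor's formula shows that the right side of (II) equals $\varphi(L+\log2)-\varphi(L)+O_*(L^{-3})$. Summing, we get $\log\psi(n)=\varphi(L)+\log c+O_*(L^{-2})$ along powers of $2$, for some $c>0$. The right side of (I) equals $\varphi(\log N)-\varphi(L)+O_*(L^{-2})$, which extends this to all $N$.
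\end{proof}

\subsection{Checking the conditions (I) and (II)}\label{s32}

Let $\psi(N)=E(X_N)/N$, and fix scales
\[
\ell_2=m_1\gg m_2\gg m_3\gg m_4\gg\ell\gg m_*\gg m.
\]
Since $X_{N+k}\le X_N+k$, it suffices to consider $N\in[n,2n]$ that are multiples of $m_*$.

First let $X=R$ or $D$. Call $k\in[0,N]$ \emph{separating} if there is no loop $\{s,t\}$ with $s<k<t$. In that case $\mathcal G_{0,k}$ and $\mathcal G_{k,N}$ share only the vertex $S(k)$. The intervals between consecutive separating times are the \emph{pieces}, and $X_N$ is the sum of $X[\Pi]$ over all pieces $\Pi$. Let $V_N$ be the contribution of the pieces of length greater than $\ell$.

The parallel laws for the two metrics are
\[
f_D(x,y,z)=\min\{x,y,z\},\qquad f_R(x,y,z)=\frac{xyz}{xy+yz+zx}.
\]
Both are homogeneous of degree one and $1$-Lipschitz in each variable. Put
\[
I_X=\int_{x+y+z=1}\frac{f_X(x,y,z)}{(xy+yz+zx)^2}\,dx\,dy.
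\]
The integrand is homogeneous of degree $-3$, so we may integrate over the section $x=1$ instead. This gives
\begin{align*}
I_R&=\int_0^\infty\!\!\int_0^\infty\frac{yz\,dz\,dy}{(y+z+yz)^3}=\int_0^\infty\frac{dy}{2(1+y)^2}=\frac12,\\
I_D&=3\int_1^\infty\!\!\int_1^\infty\frac{dz\,dy}{(y+z+yz)^2}=3\int_1^\infty\frac{dy}{(1+y)(1+2y)}=3\log\frac43.
\end{align*}

\begin{lemma}\label{long}
We have $E(V_N)/N=I_X\,\psi(m_*)\,u^2\{\log(N/\ell)-1\}+O_*(L^{-7/2})$.
\end{lemma}

\begin{proof}
All cells in this proof are $m$-cells, and $\rho=m(\log L)^2$. A loop is \emph{long} if it lies in a long cell, and \emph{short} otherwise. Short loops have length less than $2m$.

\emph{Step 1: typical paths.} Outside an event of tiny probability, which we discard, the following hold.
\begin{itemize}
\item[(a)] Every interval of length $\rho$ contains a time that is not strictly inside a short loop.
\item[(b)] Every $m_*$-block has $X\le CL^{-1/2}m_*$. The sum of $X$ over any run of consecutive $m_*$-blocks is within $L\sqrt{nm_*}$ of its mean.
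\end{itemize}
For (a), such an interval contains at least $c(\log L)^2$ disjoint windows of length $5m$. By (D), each window independently has a cut time of its own in its middle fifth with probability at least $1/2$. Property (b) follows from Hoeffding's inequality, where for the first statement we use subadditivity over $m$-blocks and (B).

Call the multiples of $m_*$ \emph{markers}. For a marker $\tau$, let $\cK(\tau)$ be the smallest set of cells that contains every hit long cell covering $\tau$ or a point in a block of one of its members. Call $\tau$ \emph{bad} if $\sharp\cK(\tau)\ge3$, and \emph{good} otherwise. Let $T(\tau)$ be the number of linked triples of hit cells when $\tau$ is taken as the root. Then $T(\tau)\ge1$ if $\tau$ is bad, and Proposition \ref{link}(i) gives
\begin{equation}\label{bad}
E(T(\tau))=O_*(L^{-3}).
\end{equation}

\emph{Step 2: the shape of a long piece.} Let $\Pi$ be a piece of length greater than $\ell$, containing $B(\Pi)$ bad markers. Call $\Pi$ \emph{regular} if it contains a good marker $\tau$ at distance at least $m_*/2$ from its ends. If it is not regular, then (b) and subadditivity give
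\begin{equation}\label{irr}
X[\Pi]\le CL^{-1/2}m_*B(\Pi)+Cm_*.
\end{equation}

Suppose that $\Pi$ is regular. Let $[\alpha,\omega]$ be the smallest interval containing $\tau$ and the blocks of $\cK(\tau)$. Every hit long cell covering $\alpha$ or $\omega$ belongs to $\cK(\tau)$. Hence no long loop contains a time in $[\alpha-\rho,\alpha)$ or $(\omega,\omega+\rho]$. By (a), there are separating times $\alpha'\in[\alpha-\rho,\alpha]$ and $\omega'\in[\omega,\omega+\rho]$, and $\Pi\subset[\alpha',\omega']$.

Say that two cells \emph{cross} if their four blocks are distinct and alternate. Unless $\cK(\tau)$ is a crossing pair, skipping at most two loops leads from $S(\alpha')$ to $S(\omega')$ in $O(\rho)$ steps. In that case $X[\Pi]\le X[\alpha',\omega']=O(\rho)$.

If $\cK(\tau)=\{c_1,c_2\}$ is a crossing pair, choose loops $\{s_i,t_i\}\in c_i$ with $s_1<s_2<t_1<t_2$. Then $\Pi$ contains $[s_1,t_2]$ and exceeds it by $O(\rho)$. Every marker in $[s_1,t_2]$ has $c_1,c_2$ in its set $\cK$, so the pair is determined by $\Pi$. With $\Pi_1=[s_1,s_2]$, $\Pi_2=[s_2,t_1]$ and $\Pi_3=[t_1,t_2]$, we claim that
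\begin{equation}\label{theta}
X[\Pi]=f_X\big(X[\Pi_1],X[\Pi_2],X[\Pi_3]\big)+O(\rho).
\end{equation}
To see this, take disjoint copies of the traces of $\Pi_1,\Pi_2,\Pi_3$ and of the two end intervals of $\Pi$. Glue them consecutively, and identify $s_1$ with $t_1$ and $s_2$ with $t_2$. The resulting network has the three $\Pi_i$ in parallel, so its end-to-end distance is the right side of \eqref{theta}. A loop joining two of the five intervals contains one of $s_1,s_2,t_1,t_2$. It is therefore short or lies in $c_1$ or $c_2$. Consequently, this network and the trace of $\Pi$ become the same graph once we contract the $O(m)$ edges traversed within time $3m$ of these four times. This proves \eqref{theta}.

\emph{Step 3: the three sides.} No loop of $c_1$ or $c_2$ is contained in $\Pi_i$. Thus no long loop contained in $\Pi_i$ comes within $\rho$ of a good marker in $\Pi_i$. By (a), every $m_*$-block in $\Pi_i$ with two good endpoints contains, within $\rho$ of each end, a time that is separating for the walk on $\Pi_i$. By subadditivity, the interval between these two times has $X$-value at least that of the block minus $2\rho$. Adding these values gives a lower bound for $X[\Pi_i]$, and subadditivity gives an upper bound. Using (b), we obtain
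\begin{equation}\label{side}
\big|X[\Pi_i]-\psi(m_*)|\Pi_i|\big|\le CL^{-1/2}m_*B(\Pi)+C\big(L\sqrt{nm_*}+\rho n/m_*\big).
\end{equation}

For a crossing pair, let $x,y,z$ be the successive distances between the left ends of its four blocks. There are at most $2n/\ell$ long pieces. So \eqref{bad}--\eqref{side} yield
\[
E(V_N)=\psi(m_*)E(V')+O_*(nL^{-7/2}),
\]
where $V'$ is the sum of $f_X(x,y,z)$ over the crossing pairs arising from regular pieces.

\emph{Step 4: summation.} Let $V''$ be the sum of $f_X(x,y,z)$ over all crossing pairs of hit long cells with $x+y+z>\ell$. Distribute the term of each pair equally among the markers between its extreme blocks, so that each marker receives $O(m_*)$. The pairs assigned to a marker, suitably ordered, are linked when that marker is the root. Proposition \ref{link}(ii) extends to bounded coefficients by integration over level sets. Since $U=xy+yz+zx$ for a crossing configuration, it gives
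\begin{align*}
E(V'')&=u^2\int_{\ell<x+y+z<N}(N-x-y-z)\frac{f_X(x,y,z)}{(xy+yz+zx)^2}\,dx\,dy\,dz+O_*(nL^{-3})\\
&=u^2I_XN\{\log(N/\ell)-1\}+O_*(nL^{-3}).
\end{align*}
Here the discretisation of the integral costs a negligible multiple of $n$, because $f_X$ is Lipschitz and at most $\min\{x,y,z\}$. The same calculation shows that the pairs with $|x+y+z-\ell|\le C\rho$ contribute $O_*(nL^{-3})$ in expectation.

Apart from such pairs, every pair in $V'$ occurs in $V''$. Conversely, consider a pair in $V''$ with $x+y+z>\ell+C\rho$. If it has a good marker between its extreme blocks, at distance at least $m_*$ from them, then it arises from a regular piece by Step 2. Otherwise $f_X(x,y,z)$ is at most $Cm_*$ times the number of bad markers between its extreme blocks. For each such marker $\tau$, the pair extends to a triple counted by $T(\tau)$. These pairs therefore contribute at most $Cm_*\sum_\tau T(\tau)$, whose mean is $O_*(nL^{-3})$ by \eqref{bad}. Thus $E(V')=E(V'')+O_*(nL^{-3})$, and the lemma follows from (B).
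\end{proof}

\begin{proposition}\label{cond}
There is $\gamma\in\mathbb R$ such that, for each $X\in\{\mathcal C,R,D\}$, conditions (I) and (II) hold with $\gamma'=\gamma+I_X\log2$, where $I_{\mathcal C}=0$.
\end{proposition}

\begin{proof}
Let $X=R$ or $D$. For $0\le k<N$, let $\Pi$ be the piece containing the step from $k$ to $k+1$, and put
\[
W_k=\frac{X[\Pi]}{|\Pi|}\mathbf 1\{|\Pi|\le\ell\}\in[0,1].
\]
Then $X_N=V_N+\sum_kW_k$. Take $k\in[\ell_1,N-\ell_1]$ as the root and forbid the pair of arms. Let $Y$ be the quantity $W_k$ computed for the walk restricted to depths less than $m_4$.

By \eqref{one}, the probability that a loop of depth at least $m_4$ ends within $\ell+1$ of the root is $O(\ell/m_4)$. Suppose that there is no such loop. If $G(k,N-k)$ fails, then a loop passes over the whole $\ell$-neighbourhood of the root, and $W_k=0$. If it holds, the separating times in this neighbourhood are unaffected by the restriction, and $W_k=Y$. Hence $E(W_k)=Z_Y(k,N-k)$ up to a negligible error.

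A piece remains a piece in any smaller time interval containing it. Averaging over the position of the root in an interval of length $m_4$ therefore gives $E(Y)\le2\psi(m_4)=O(L^{-1/2})$.

For $X=\mathcal C$, set $V_N=0$, let $W_k$ be the indicator that $k$ is a cut time, and define $Y$ by restriction as before. The same formula for $E(W_k)$ holds, and $E(Y)\asymp\psi(n)\asymp L^{-1/2}$ by (A).

In all three cases, we average \eqref{Z} over $k$ and add Lemma \ref{long}. This gives
\begin{equation}\label{psiN}
\begin{split}
\psi(N)={}&z_Y\Big\{1-u(m_1^{(2)})\Big(\log\frac N{m_1}+c_0\Big)+u^2\,\overline\Gamma(N)\Big\}\\
&+I_X\psi(m_*)u^2\Big(\log\frac N\ell-1\Big)+O_*(L^{-7/2}).
\end{split}
\end{equation}
Here $c_0=\int_0^1\log(2x(1-x))\,dx$, and $\overline\Gamma(N)=O_*(1)$ does not depend on $X$. The numbers $\overline\Gamma(n)$ and $\overline\Gamma(2n)$ depend only on $M$.

It follows from \eqref{psiN} that $z_Y=\psi(n)\{1+O_*(L^{-1})\}$. Taking logarithms and using \eqref{slow}, we get (I). Applying (I) $O(\log L)$ times gives $\psi(m_*)=z_Y\{1+O_*(L^{-1})\}$. Also, by \eqref{usol},
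\[
u(m_1^{(2)})=u+2u^2\log(n/m_1^{(2)})+O_*(L^{-3}).
\]
Substituting both relations into \eqref{psiN} for $N=n$ and $N=2n$, we find that
\begin{equation}\label{gM}
\log\frac{\psi(2n)}{\psi(n)}=-u\log2+\big(\gamma(M)+I_X\log2\big)u^2+O_*(L^{-3}),
\end{equation}
where $\gamma(M)$ depends on $M$ alone.

It remains to remove the dependence on $M$. Given a large power of two $M$, choose $n$ with $M/2\le L\le M$. Then \eqref{gM} holds for both $M$ and $2M$, with the same left side and the same $u$. Hence $\gamma(2M)-\gamma(M)=O((\log M)^C/M)$. So $\gamma(M)$ converges to a limit $\gamma$, and $\gamma(M)=\gamma+O_*(L^{-1})$. This proves (II).
\end{proof}

\subsection{Comparing the leading constants}\label{s33}

\begin{lemma}\label{strict}
There is $c>0$ such that $E(D_n-R_n)$ and $E(R_n-\mathcal C_n)$ are both at least $cn(\log n)^{-1/2}$ for large $n$.
\end{lemma}

\begin{proof}
Call a piece a \emph{square} if the walk on it is $v_0,v_1,v_2,v_3,v_0,v_1,v_2$, where the $v_i$ are the corners of a unit square in cyclic order. Such a piece has distance $2$ and resistance $1$, and none of its steps starts at a cut time. A step starting at a cut time is a piece of resistance $1$, and $R\le D$ on every piece. Hence both differences are at least the number of squares.

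Let $B=\{-1,0,1\}^4$. Decompose the event in (A), for walks of $2n$ steps, according to their last visits to $B$. Both visits occur before time $n$, except with probability $O(1/n)$, and the Green function is bounded. So there are distinct $x,y\in B$ with the following property: with probability at least $c(\log n)^{-1/2}$, independent walks from $x$ and $y$ avoid $B$ at times $1,\dots,n$ and avoid each other.

There is a self-avoiding path in $B$ from $x$ to $y$ with a right-angle turn $v_0,v_1,v_2$ whose fourth corner $v_3\in B$ is not on the path. If $x$ and $y$ differ in at least two coordinates, any shortest path will do. Otherwise, choose unit vectors $e,e'$ in two other coordinate directions with $x+e+e'\in B$, and take $x,x+e,x+e+e',\dots,y+e+e',y+e,y$.

Insert a circuit of the square at this turn. For each $k\le n-C$, the probability that $S$ follows a translate of the resulting path from time $k$, while its past and future avoid each other and the translated box, is at least $c(\log n)^{-1/2}$. On this event there is a square at a fixed offset from $k$. Summing over $k$ completes the proof.
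\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{cond} and Lemma \ref{solve} give the three expansions. The coefficient of $1/\log n$ is $b-I_X/4$, where $b=(2+\log2-\beta)/4-\gamma/(4\log2)$ is the same for all three. We have $I_R/4=\frac18$ and $I_D/4=\frac34\log\frac43$. Finally, Lemma \ref{strict} gives $c_{\rm cut}<c_{\rm res}<c_{\rm gra}$.
\end{proof}

\end{document}
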